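\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathcal{P}}

\title{A short proof of the hinge bound in $\mathbb R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rudnev's theorem that $n$ points in the real plane
determine $\gg n^2\log^{-3}n$ distinct hinges, that is, pairs of distances
$(\|p-q\|,\|q-r\|)$. The argument uses only the original estimates of Guth and
Katz and the Cauchy--Schwarz inequality. It also saves a logarithm: the
underlying second moment is $O(n^4\log^2n)$, which is best possible, and so
there are $\gg n^2\log^{-2}n$ hinges.
\end{abstract}

\section{Introduction}

Let $\PP\subset\R^2$ consist of $n\geq2$ points. The \emph{hinge} of a triple
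$(p,q,r)\in\PP^3$ is the pair $(\|p-q\|,\|q-r\|)$. Write $H$ for the set of
hinges that occur, and $r_H(h)$ for the number of triples with hinge $h$. How
small can $H$ be? A square grid has $O(n^2\log^{-1}n)$ hinges, and Rudnev
\cite{R} proved that there are always $\gg n^2\log^{-3}n$. In this note we
reprove his theorem by a simpler argument, which gives $\log^{-2}n$ in place of
$\log^{-3}n$.

The question was raised by Iosevich and Passant \cite{IP}, following the work of
Guth and Katz \cite{GK} on distinct distances. Passant \cite{Pa} extended
Rudnev's method to longer chains of distances. The weak pinned distance theorem,
announced recently in \cite{OAI}, implies $|H|\gg_\epsilon n^{2-\epsilon}$, but
its statement gives neither a logarithmic bound nor the second moment estimate
considered here.

Throughout, $\ll$, $\gg$ and $O(\cdot)$ hide absolute constants.

\medskip
As in \cite{R}, we study the energy
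\[
\E_H(\PP):=\sum_{h\in H}r_H^2(h)=\sum_{q,q'\in\PP}w^2(q,q'),
\]
where $w(q,q')$ counts the pairs $(p,p')\in\PP^2$ with $\|p-q\|=\|p'-q'\|$. By
Cauchy--Schwarz, $|H|\geq n^6/\E_H(\PP)$.

We pass to lines in space by the construction of Elekes and Sharir \cite{ES}, in
the coordinates of \cite{GK}. Identify the rotation about $o\in\R^2$ through the
clockwise angle $\theta\in(0,2\pi)$ with the point
$(o,\cot\frac\theta2)\in\R^3$. The rotations taking $p$ to $p'$ then form the
line
\[
l_{pp'}=\Big\{\Big(\frac{p_1+p_1'}2+z\,\frac{p_2'-p_2}2,\;
\frac{p_2+p_2'}2+z\,\frac{p_1-p_1'}2,\;z\Big):\,z\in\R\Big\},
\]
and different pairs $(p,p')$ give different lines. For a finite $A\subset\R^2$
put $L(A)=\{l_{pp'}:p,p'\in A\}$, and let $L=L(\PP)$. Two properties of these
lines will be used.
\begin{itemize}
\item[(F1)] At most $|A|$ lines $l_{pp'}$ with $p\in A$ pass through any point,
since the rotation and $p$ determine $p'$.
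\item[(F2)] Any plane or regulus contains $O(|A|)$ lines of $L(A)$
\cite[Proposition 2.8]{GK}.\footnote{A regulus is a doubly ruled irreducible
quadric surface. A minor slip in the treatment of reguli in \cite{GK} is
repaired in \cite{M}.}
\end{itemize}

For $l\in L$, let $\nu(l)$ count the lines of $L\setminus\{l\}$ that meet $l$.
Among the pairs $(p,p')$ counted by $w(q,q')$, at most $n$ satisfy $p'-p=q'-q$.
For each of the others, $p\neq q$ and some rotation takes $(p,q)$ to $(p',q')$,
so $l_{pp'}$ is a line other than $l_{qq'}$ which meets it. Thus
$w(q,q')\leq n+\nu(l_{qq'})$, and we arrive at the starting point of \cite{R}:
\begin{equation}\label{red}
\E_H(\PP)\leq 2n^4+2\sum_{l\in L}\nu^2(l).
\end{equation}

\begin{theorem}\label{main}
Every set $\PP\subset\R^2$ of $n\geq2$ points satisfies
$\E_H(\PP)\ll n^4\log^2n$. Consequently $|H|\gg n^2\log^{-2}n$.
\end{theorem}

This contains \cite[Theorem 1]{R}, where the exponent of the logarithm is $3$.
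The energy bound is now sharp. Indeed, a square grid has
$\sum w(q,q')\gg n^3\log n$ \cite[Appendix]{GK}, and hence
$\E_H(\PP)\gg n^4\log^2n$ by Cauchy--Schwarz.

\medskip
Besides (F2), the only result quoted in the proof is the following. For a finite
set $S$ of lines in $\R^3$, let $P_k(S)$ be the set of points lying on at least
$k$ lines of $S$.

\begin{theorem}[{Guth--Katz \cite[Theorems 1.2 and 4.5]{GK}}]\label{GK}
Let $S$ be a finite set of lines in $\R^3$.
\begin{itemize}
\item[(a)] If $|S|\leq N^2$ and any plane or regulus contains $O(N)$ lines of
$S$, then\footnote{In \cite{GK} one has $|S|=N^2$. A smaller set can be
completed with generic lines.}
\[
|P_k(S)|\ll N^3k^{-2}\qquad\text{for }2\leq k\leq N.
\]
\item[(b)] If any plane contains at most $K$ lines of $S$, then
\[
|P_k(S)|\ll |S|^{3/2}k^{-2}+|S|Kk^{-3}+|S|k^{-1}\qquad\text{for }k\geq3.
\]
\end{itemize}
\end{theorem}

Rudnev's proof needs two further incidence theorems: a bipartite form of the
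Guth--Katz bound \cite{Ru,dZ}, and the Sharir--Solomon bound for lines on an
algebraic surface \cite{SS}. It sorts the lines by two dyadic parameters, places
each class on a surface of low degree, and goes through three cases, two of
which split further.

We avoid these steps by estimating the first moment $\sum_{l\in M}\nu(l)$ for an
arbitrary subset $M\subset L$. The points on three or more lines of $M$ are
handled by one application of Cauchy--Schwarz. At the other points the
multiplicity of $M$ can be ignored, and Lemma \ref{lem} below applies. That
lemma is a variant of the bipartite bound of \cite{Ru} and \cite[Lemma 3.1]{dZ}
which keeps track of the multiplicity of $L$. We deduce it from Theorem
\ref{GK}(a) by two familiar devices: removing rich planes and reguli, as in
\cite{GK,G,dZ}, and cutting the larger family into pieces of the size of the
smaller one.

\section{Proof of Theorem \ref{main}}

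For $M\subset L$ and $l\in L$, let $t_M(l)$ be the number of \emph{points} of
$l$ that lie on some line of $M\setminus\{l\}$. Clearly
$t_{M\cup M'}\leq t_M+t_{M'}$.

\begin{lemma}\label{lem}
If $M\subset L$ and $|M|=m\geq1$, then $\sum_{l\in L}t_M(l)\ll n^2\sqrt m$.
\end{lemma}

\begin{proof}
Put $s=\lceil\sqrt m\,\rceil\leq n$. As long as some plane or regulus $\Sigma$
contains more than $s$ of the remaining lines of $M$, remove the set $C$ of
these lines. A line $l\not\subset\Sigma$ meets $\Sigma$ at most twice, so
$t_C(l)\leq2$. By (F2), only $O(n)$ lines $l\in L$ lie in $\Sigma$, and for them
$t_C(l)\leq|C|$. There are at most $m/s\leq s$ removals, so
\[
\sum_C\sum_{l\in L}t_C(l)\ll\sum_C\big(n^2+n|C|\big)\leq n^2s+nm\ll n^2s.
\]

The set $M_0$ that is left has at most $s$ lines in any plane or regulus. Divide
$\PP$ into at most $2n/s$ parts of size at most $s$. This divides $L$ into
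$O(n^2/s^2)$ blocks
\[
B=\{l_{pp'}:p\in A,\ p'\in A'\},
\]
one for each ordered pair of parts $A,A'$. Fix a block and let $S=B\cup M_0$.
Then $|S|\leq2s^2$, and by (F2) for $A\cup A'$, any plane or regulus contains
$O(s)$ lines of $S$. A point counted in $\sum_{l\in B}t_{M_0}(l)$ belongs to
$P_2(S)$. It is counted at most once for each line of $B$ through it, and by
(F1) there are at most $s$ such lines. Theorem \ref{GK}(a) with $N=2s$ now gives
\[
\sum_{l\in B}t_{M_0}(l)\leq|P_2(S)|+\sum_{k=2}^s|P_k(S)|\ll s^3.
\]
Summing over the blocks, $\sum_{l\in L}t_{M_0}(l)\ll n^2s$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M\subset L$ have $m\geq1$ lines. Denote by $a(x)$ and $b(x)$ the numbers of
lines through $x$ in $M$ and in $L$, respectively, so that
$a(x)\leq b(x)\leq n$ by (F1). Then
\begin{equation}\label{sum}
\sum_{l\in M}\nu(l)=\sum_{x\in P_2(L)}a(x)\big(b(x)-1\big).
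\end{equation}

If $a(x)\geq1$, then $x$ is counted by $t_M(l)$ for at least $b(x)-1$ lines
$l\in L$. So the points with $a(x)\leq2$ contribute to \eqref{sum} at most
$2\sum_{l\in L}t_M(l)$, which is $O(n^2\sqrt m)$ by Lemma \ref{lem}.

The other points form the set $P_3(M)\subset P_3(L)$. By (F2) and Theorem
\ref{GK}(b) with $K=O(n)$,
\[
\sum_{x\in P_3(M)}a^2(x)\ll\sum_{k=3}^nk\,|P_k(M)|
\ll\sum_{k=3}^n\Big(\frac{m^{3/2}}k+\frac{mn}{k^2}+m\Big)
\ll m^{3/2}\log n+mn.
\]
The special case $M=L$ reads $\sum_{x\in P_3(L)}b^2(x)\ll n^3\log n$. Applying
Cauchy--Schwarz to $\sum_{x\in P_3(M)}a(x)b(x)$, we conclude that
\begin{equation}\label{key}
\Big(\sum_{l\in M}\nu(l)\Big)^2\ll n^4m+\big(m^{3/2}\log n+mn\big)\,n^3\log n.
\end{equation}

Now list the lines of $L$ so that
$\nu(l_1)\geq\nu(l_2)\geq\dots\geq\nu(l_{n^2})$, and take
$M=\{l_1,\dots,l_m\}$. The left-hand side of \eqref{key} is at least
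$m^2\nu^2(l_m)$, whence
\[
\nu^2(l_m)\ll\frac{n^3\log^2n}{\sqrt m}+\frac{n^4\log n}{m}.
\]
Summing over $1\leq m\leq n^2$ gives $\sum_{l\in L}\nu^2(l)\ll n^4\log^2n$. The
theorem follows from \eqref{red} and the inequality $|H|\geq n^6/\E_H(\PP)$.
\end{proof}

\end{document}
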